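\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimality of Orthogonal Approximate Message Passing for Rectangular Spiked Matrix Models with Rotationally Invariant Noise}
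\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting mutual information of the rectangular spiked matrix model with noise from a rotationally invariant trace ensemble. The formula holds at every signal-to-noise ratio, for continuously differentiable potentials, and for all priors with finite second moment. It identifies the Bayes risk under vanishing side information with one fixed point of the state evolution of the optimal orthogonal approximate message passing (OAMP) algorithm of Chen, Liu and Ma. The algorithm attains this risk exactly when its state evolution reaches that fixed point. For general rotationally invariant noise, we also prove that no method in a broad iterative class beats OAMP with the same number of iterations. This settles both parts of their optimality conjecture. Two examples show that neither the noise density nor the vanishing side information can be dropped.
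\end{abstract}

\section{Introduction}

We study the recovery of $u\in\R^M$ and $v\in\R^N$ from
\begin{equation}\label{eq:model}
Y=\frac{\theta}{\sqrt{MN}}\,uv^\top+W\in\R^{M\times N},
\end{equation}
where $\theta>0$ is the signal-to-noise ratio (SNR) and the noise $W$ is rotationally invariant (RI). For i.i.d.\ Gaussian noise, the mutual information and the Bayes risk are known \cite{Miolane,BMM}, and approximate message passing (AMP) is optimal among first order methods \cite{CMW,MW}.

Less is known for RI noise. In the symmetric model, replica formulas were derived in \cite{BCMS,BCMX}, and Dudeja, Liu and Ma \cite{DLM} constructed an OAMP algorithm that is optimal in a large iterative class. For \eqref{eq:model}, Chen, Liu and Ma \cite{CLM,CLMlong} introduced an OAMP algorithm and proved its state evolution (SE). They conjectured that it is optimal among iterative methods, and Bayes-optimal in some regimes. Recently \cite{CSB} predicted the mutual information of \eqref{eq:model} by the non-rigorous replica method, and showed that the saddle point equations are the SE fixed point equations. Rigorous free energy formulas with Haar disorder include linear regression at high temperature \cite{LFSW} and the unplanted Ising spin glass at all temperatures \cite{OAI}. Neither covers the planted, bipartite and non-quadratic posterior of \eqref{eq:model}.

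In this paper we prove a formula for the mutual information at every SNR (Theorem~\ref{thm:MI}). We deduce the Bayes risk and an exact criterion for OAMP to attain it (Theorem~\ref{thm:Bayes}). We also prove optimality under a fixed iteration budget (Theorem~\ref{thm:iter}). The potential below has the same fixed point equations as that of \cite{CSB}, but we have not compared the two expressions term by term.

The main step is a formula for two independent inference problems joined by a planted Haar matrix (Proposition~\ref{prop:link}). Formulas of this kind were postulated by Reeves \cite{Reeves}, who also singled out concentration of the information density as a key hypothesis. We use integration by parts on the orthogonal group, a tool also used in \cite{OAI}, to reduce the problem to a one-dimensional transport equation. Following its characteristics is a form of adaptive interpolation \cite{BM,Mourrat}. The proof of Theorem~\ref{thm:iter} combines Haar conditioning \cite{RSF,Takeuchi} with the orthogonalization idea of \cite{MW,DLM}. All proofs not given in the text are in the appendices.

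\subsection{Notation and Assumptions}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\Sp_n=\{x\in\R^n:|x|^2=n\}$. Also $\langle p\rangle_\mu=\int p\,d\mu$ and $\mathcal S_\mu(z)=\int(z-\lambda)^{-1}d\mu(\lambda)$. The indices $1$ and $2$ refer to $u$ and $v$, with weights $d_1=\delta$ and $d_2=1$. Pairs are ordered coordinatewise, and inside a matrix formula $\rho$ means $\diag(\rho_1,\rho_2)$. Terms with a factor $1-\delta$ are absent if $\delta=1$.

\begin{assumption}[Signal and Noise Models]\label{A1}\leavevmode
\begin{enumerate}
\item[(a)] $M\le N$ and $M/N\to\delta\in(0,1]$.
\item[(b)] The signals come with side information $a,b$, possibly trivial. The rows of $(u,a)$ and of $(v,b)$ are i.i.d.\ copies of square-integrable $(\mathsf U,\mathsf A)$ and $(\mathsf V,\mathsf B)$, with $\E\mathsf U^2=\E\mathsf V^2=1$. The three objects $(u,a)$, $(v,b)$ and $W$ are independent.
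\item[(c)] The law of $W$ is invariant under left and right orthogonal multiplication. Almost surely, $\limsup\|W\|\le C$ and the spectral distribution of $WW^\top$ converges to a deterministic $\mu$ with $\mu(\{0\})=0$. Put $\tilde\mu=\delta\mu+(1-\delta)\delta_{\{0\}}$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Trace Ensemble]\label{A2}
$W$ has density $p_W\propto\exp(-\frac N2\Tr V(WW^\top))$, where $V\in C^1([0,\infty))$, $V(\lambda)\ge c\lambda-C$ and $|V'(\lambda)|\le C(1+\lambda)^k$ for some $c,C,k>0$. Moreover $\sup_N\E\|W\|^p<\infty$ for every $p$.
\end{assumption}

\begin{assumption}[Regularity]\label{A3}
The measure $\mu$ has a H\"older continuous density, and $0\notin\operatorname{supp}\mu$ if $\delta<1$. Neither $\mathsf U$ nor $\mathsf V$ is a function of its side information.
\end{assumption}

For confining potentials, Assumption~\ref{A1}(c) and the moment bound are standard log-gas facts; we simply assume them. Every $\mu$ with a H\"older density and compact support in $(0,\infty)$ comes from such a potential. It suffices to take $V(\lambda)\ge2\delta\int\log|\lambda-x|\,d\mu(x)+(1-\delta)\log\lambda$, with equality on the support.

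\section{Preliminaries on Spectral Analysis}

\begin{definition}[Matrix-Valued Spectral Measure]
Choose $Y=O_1\Sigma O_2^\top$ uniformly among the singular value decompositions of $Y$. Put $\xi=O_1^\top u$ and $\eta=O_2^\top v$. Let $\lambda_i=\Sigma_{ii}^2$ for $i\le M$, and $\lambda_i=\xi_i=0$ for $i>M$. Define
\[
\nu_N=\sum_{i=1}^N\begin{pmatrix}\xi_i^2/M&\xi_i\eta_i/\sqrt{MN}\\ \xi_i\eta_i/\sqrt{MN}&\eta_i^2/N\end{pmatrix}\delta_{\lambda_i}.
\]
\end{definition}

The next lemma restates \cite[Lemma 1]{CLM} in matrix form. Let $D_\delta=\diag(1,\sqrt\delta)$.

\begin{lemma}\label{lem:spec}
(a) Under Assumption~\ref{A1}, the measures $\nu_{N,11}$, $\nu_{N,22}$ and $\sqrt\lambda\,\nu_{N,12}$ converge weakly in probability to deterministic limits $\nu_{11}$, $\nu_{22}$ and $\sqrt\lambda\,\nu_{12}$. Using the density of the part of $\nu$ that is absolutely continuous with respect to $\mu$, define
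\[
\Phi=D_\delta^{-1}\frac{d\nu}{d\mu}D_\delta^{-1},\qquad \phi_0=\frac{\nu_{22}(\{0\})}{1-\delta}.
\]
(b) Under Assumption~\ref{A3} as well, put $s=\mathcal S_\mu(\lambda-i0)$, $\tilde s=\delta s+(1-\delta)/\lambda$ and $\omega=2\delta\operatorname{Re}s+(1-\delta)/\lambda$. Then
\[
\Phi(\lambda)^{-1}=I+\begin{pmatrix}\theta^2\lambda|\tilde s|^2/\delta&-\theta\omega\sqrt{\lambda/\delta}\\ -\theta\omega\sqrt{\lambda/\delta}&\delta\theta^2\lambda|s|^2\end{pmatrix},\qquad \phi_0^{-1}=1-\theta^2(1-\delta)\mathcal S_\mu(0).
\]
In particular, $\Phi^{-1}$ is bounded on the support of $\mu$.
\end{lemma}

\begin{proof}
The moments in (a) are polynomials in $u^\top(WW^\top)^ju/M$, $v^\top(W^\top W)^jv/N$ and $u^\top W(W^\top W)^jv/\sqrt{MN}$. By invariance these converge to the moments of $\mu$, to those of $\tilde\mu$, and to $0$. For (b), \cite[Lemma 1(c,d)]{CLM} gives $\phi_0$ and
\[
\Phi_{11}=\varphi_1,\qquad \Phi_{22}=\varphi_2/\delta,\qquad \Phi_{12}=\varphi_3/\sqrt{\delta\lambda},
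\]
where $\varphi_1,\varphi_2,\varphi_3$ are the shrinkage functions defined there. Expanding gives $\det\Phi=|1-\theta^2\lambda s\tilde s|^{-2}$ and the stated inverse.
\end{proof}

\section{Optimality of Orthogonal AMP}

\subsection{State Evolution and Its Potential}

Let $\cI_1(r)=2I(\mathsf U;\sqrt r\,\mathsf U+\mathsf Z\mid\mathsf A)$ with $\mathsf Z\sim\mathcal N(0,1)$, and define $\cI_2$ in the same way from $(\mathsf V,\mathsf B)$. Then $\cI_i'=\mmse_i$ is the Bayes risk of the scalar channel. Its derivative is minus the mean squared posterior variance \cite{GWSV}, so $\mmse_i'\le-\mmse_i^2$. On the spectral side put
\begin{align*}
\cG(\rho)&=\delta\langle\log\det(I+\rho\Phi)\rangle_\mu+(1-\delta)\log(1+\rho_2\phi_0),\qquad \sg_i=\partial_i\cG/d_i,\\
\ell&=\delta\langle\log\det\Phi\rangle_\mu+(1-\delta)\log\phi_0 .
\end{align*}
Each $\sg_i$ is an average of Gaussian posterior variances. For instance $\sg_1=\langle[\Phi(I+\rho\Phi)^{-1}]_{11}\rangle_\mu$. Hence $\sg_i(0)\le1$ and $\partial_j\sg_i\le0$, and Jensen's inequality gives $\partial_i\sg_i\le-\sg_i^2$. In particular $\sg_i(\rho)\le1/(1+\rho_i)$.

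Under Assumption~\ref{A3}, the maps
\[
\sS_i(r_i)=\frac1{\mmse_i(r_i)}-1-r_i,\qquad \sR_i(\rho)=\frac1{\sg_i(\rho)}-1-\rho_i
\]
are therefore continuous, nonnegative and nondecreasing. The map $\sR$ is bounded because $\Phi^{-1}$ is. Consider the recursion
\begin{equation}\label{eq:SE}
r_0=0,\qquad \rho_t=\sS(r_{t-1}),\qquad r_t=\sR(\rho_t).
\end{equation}
The sequence $\rho_t$ increases to the least fixed point $\underline\rho$ of $\sS\circ\sR$.

With $w=r/(1+r)$, \eqref{eq:SE} is the SE of the optimal OAMP algorithm, any initial estimate being counted as side information. Indeed, the functions $P^*$ and $Q^*$ of \cite{CLM} are the diagonal entries of $(I+\rho\Phi)^{-1}$. Proposition 1 of \cite{CLM} states that the squared errors per coordinate after $t$ iterations converge almost surely to $\mmse_i(r_{i,t})$. Our statements about the algorithm itself use this result, and are made in the setting where it applies.

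Finally, define the \emph{potential}
\begin{equation}\label{eq:pot}
E(\rho)=\cG(\rho)-\ell+\delta\kappa_1(\rho_1)+\kappa_2(\rho_2),\qquad
\kappa_i(\gamma)=\sup_{r\ge0}\big[\cI_i(r)-\log(1+\gamma+r)\big].
\end{equation}

\subsection{Mutual Information and Bayes Risk}

\begin{theorem}[Mutual Information]\label{thm:MI}
Under Assumptions~\ref{A1} and~\ref{A2}, $\ell$ is finite and, for every $\theta>0$,
\[
\lim_{N\to\infty}\frac2N\,I(u,v;Y\mid a,b)=\inf_{\rho\in[0,\infty)^2}E(\rho).
\]
\end{theorem}

For $h\in[0,\infty)^2$, let $\MMSE_{1,N}(h)$ and $\MMSE_{2,N}(h)$ be the Bayes risks per coordinate for $u$ and $v$ when one observes $Y,a,b$ and also $\sqrt{h_1}\,u+z$, $\sqrt{h_2}\,v+z'$. Here $z,z'$ are independent standard Gaussian vectors. The original problem is $h=0$.

\begin{theorem}[Bayes Risk]\label{thm:Bayes}
Under Assumptions~\ref{A1}--\ref{A3}, $E$ has a largest minimizer $\bar\rho$, and $\bar\rho$ is a fixed point of $\sS\circ\sR$. Put $\bar m_i=\mmse_i(\sR_i(\bar\rho))$.
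\begin{enumerate}
\item[(a)] For $i=1,2$, with $h\to0$ through $(0,\infty)^2$,
\[
\liminf_{N\to\infty}\MMSE_{i,N}(0)\ge\bar m_i,\qquad
\lim_{h\to0}\limsup_{N\to\infty}\big|\MMSE_{i,N}(h)-\bar m_i\big|=0 .
\]
\item[(b)] The errors of the optimal OAMP algorithm tend to $(\bar m_1,\bar m_2)$, as $N\to\infty$ and then $t\to\infty$, if and only if $\underline\rho=\bar\rho$. In that case $\MMSE_{i,N}(0)\to\bar m_i$, so the algorithm is Bayes-optimal. This holds in particular when the fixed point is unique.
\end{enumerate}
\end{theorem}

At $h=0$, outside the case in (b), we prove only the lower bound. Section~\ref{sec:nonG} shows that the extra channel can matter beyond fixing a global sign.

\subsection{Optimality Among Iterative Algorithms}

\begin{definition}[Iterative Algorithms]\label{def:iter}
An iterative algorithm stores vectors in $\R^M$ and in $\R^N$, starting from $a$ and $b$. In each iteration it forms finitely many vectors $f\in\R^M$ and $g\in\R^N$, as entrywise Lipschitz functions of the stored vectors of the same side. It then stores finitely many sums of terms
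\[
F(YY^\top)f+\widetilde F(YY^\top)Yg\in\R^M,\qquad G(Y^\top Y)g+\widetilde G(Y^\top Y)Y^\top f\in\R^N,
\]
with $F,\widetilde F,G,\widetilde G$ continuous. The estimates $\hat u_t,\hat v_t$ are entrywise Lipschitz functions of the vectors stored after $t$ iterations. None of these functions depends on $N$.
\end{definition}

No trace-free or divergence-free condition is imposed. The class contains AMP, the RI-AMP of \cite{Fan}, OAMP, and the rectangular analogue of the class in \cite{DLM}. The next theorem needs no noise density.

\begin{theorem}[Fixed Iteration Budget]\label{thm:iter}
Under Assumptions~\ref{A1} and~\ref{A3}, for every iterative algorithm and every $t$, the errors $|\hat u_t-u|^2/M$ and $|\hat v_t-v|^2/N$ converge in probability. Their limits are at least $\mmse_1(r_{1,t})$ and $\mmse_2(r_{2,t})$, the errors of the optimal OAMP algorithm.
\end{theorem}

\section{Examples}

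\subsection{I.I.D. Gaussian Noise}

As a consistency check, take $V(\lambda)=\lambda$ and $\delta<1$. Then $\omega=1$, and $\Phi^{-1}$ has the constant diagonal $(1+\theta^2/\delta,\,1+\theta^2)$. With $q_i=1-\mmse_i(r_i)$, the fixed points satisfy $r_1=\theta^2q_2/\delta$ and $r_2=\theta^2q_1$ \cite[Proposition 2]{CLM}. Evaluating the Marchenko--Pastur integral there gives
\[
E=\delta\,\cI_1(\theta^2q_2/\delta)+\cI_2(\theta^2q_1)+\theta^2(1-q_1)(1-q_2),
\]
which is the known expression \cite{Miolane,BMM}.

\subsection{Non-Gaussian Noise}\label{sec:nonG}

We first show that Theorems~\ref{thm:MI} and~\ref{thm:Bayes} do not extend to all RI noise.

\begin{proposition}
Suppose that $W\ne0$ has deterministic singular values, that the priors have finite support, and that $N\ge3$. Then $Y$ determines $uv^\top$ almost surely, for every $\theta>0$.
\end{proposition}

\begin{proof}
A wrong candidate leaves a residual $W+\Delta$ with $\Delta\ne0$. Its Frobenius norm equals the known value $|W|$ only if $2\Tr(W^\top\Delta)=-|\Delta|^2$. Given the left singular vectors of $W$, this trace is almost surely a linear function of a Haar matrix that is nonconstant on each component of the orthogonal group. So it has no atoms. There are finitely many candidates.
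\end{proof}

One might hope to remove the extra channel in Theorem~\ref{thm:Bayes} by estimating $uv^\top$, which has no sign ambiguity. The error predicted in \cite[Result 2]{CSB} is $1-(1-\bar m_1)(1-\bar m_2)$. This can fail even when the fixed point is unique. The obstruction is the relative sign of two outliers, which was noticed for spectral methods in \cite{CLMlong}.

\begin{proposition}
Take standard Gaussian priors, no side information, $\delta=1/2$, $\theta=2$, and a trace ensemble whose $\mu$ is the semicircle law on $[1,3]$. Then
\[
\liminf_{N\to\infty}\frac1{MN}\E\big|uv^\top-\E[uv^\top\mid Y]\big|^2>1-(1-\bar m_1)(1-\bar m_2).
\]
\end{proposition}

\begin{proof}
Here $\sS=0$, so $\bar\rho=0$. Thus $1-\bar m_i=1-\sg_i(0)$ is the singular mass of $\nu_{ii}$ in $(0,\infty)$, because $\nu_{11}(\{0\})=0$. The function $\mathcal C=\mathcal S_\mu(\delta\lambda\mathcal S_\mu+1-\delta)$ satisfies $\mathcal C(0)<0$, $\mathcal C(1)=1$, $\mathcal C(3)=7$ and $\mathcal C(\infty)=0$. So $\theta^2\mathcal C=1$ has a root in $(0,1)$ and a root in $(3,\infty)$. Both are atoms of $\nu_{11}$ and of $\nu_{22}$ \cite[Lemma 1(d)]{CLM}.

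The posterior is invariant under flipping the sign of any one pair $(\xi_j,\eta_j)$. Hence $O_1^\top\E[uv^\top\mid Y]O_2$ is diagonal, and its mean squared norm is at most $\E\sum_j\xi_j^2\eta_j^2$. Grouping the $\lambda_j$ into short intervals gives
\[
\limsup_N\frac{\E|\E[uv^\top\mid Y]|^2}{MN}\le\sum_{\lambda>0}\nu_{11}(\{\lambda\})\,\nu_{22}(\{\lambda\})<(1-\bar m_1)(1-\bar m_2).\qedhere
\]
\end{proof}

\appendix

\section{A Single Haar Link}\label{app:link}

Let $x,y\in\Sp_n$ be random vectors with side data $\mathcal D_1,\mathcal D_2$, such that $(x,\mathcal D_1)$ and $(y,\mathcal D_2)$ are independent. For $\beta\in\R$ and a $2\times2$ matrix $S\succeq0$, observe
\[
O\sim\frac{e^{\beta x^\top Oy}}{c_n(\beta)}\,dO,\qquad B=\bw S^{1/2}+Z,\qquad \bw=(x,w)\in\R^{n\times2},\quad w=Oy .
\]
Here $dO$ is Haar measure on the orthogonal group and $Z$ is standard Gaussian. We call $O$ a \emph{$\beta$-link} between $x$ and $y$. Define $T\in(-1,1)$, $\alpha$ and $J_\beta$ by
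\[
\beta=\frac T{1-T^2},\qquad \alpha=\frac1{1-T^2},\qquad
J_\beta=\begin{pmatrix}\alpha&-\beta\\-\beta&\alpha\end{pmatrix}=\begin{pmatrix}1&T\\T&1\end{pmatrix}^{-1}.
\]
Put $t=x\cdot w$. The density of $t/n$ is proportional to $(1-s^2)^{(n-3)/2}e^{n\beta s}$. By strong log-concavity and Laplace's method,
\begin{equation}\label{eq:vmf}
\E(t-nT)^4=O(n^2),\qquad \tfrac2n\E[\beta t-\log c_n(\beta)]\to\log\alpha .
\end{equation}
Let $\imath=\imath_n(\beta,S)$ be the information density (the log ratio of likelihood to marginal density) of $(x,y)$ and $(O,B)$ given $(\mathcal D_1,\mathcal D_2)$. Put $f_n=\frac2n\E\imath$.

\begin{proposition}\label{prop:link}
Assume the following.
\begin{enumerate}
\item[(H1)] $\frac2nI(x;\sqrt s\,x+z\mid\mathcal D_1)\to\cI_x(s)$ and $\frac2nI(y;\sqrt s\,y+z\mid\mathcal D_2)\to\cI_y(s)$. Both limits are strictly increasing, $\cI_x$ is $C^1$, and $1/\cI_x'(s)-s$ is nondecreasing.
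\item[(H2)] $\E|\imath-\E\imath|=o(n)$ for every $(\beta,S)$.
\end{enumerate}
Then for $\beta>0$, with $\gamma^\alpha=(\alpha-1)\gamma/(\alpha+\gamma)$,
\[
\lim_{n\to\infty}f_n(\beta,0)=\inf_{\gamma\ge0}\Big\{\max_{0\le s\le\alpha-1}\big[\cI_x(s)-\log(1+\gamma+s)\big]+\log(\alpha+\gamma)+\cI_y(\gamma^\alpha)\Big\}.
\]
\end{proposition}

\begin{proof}
Let $\E'$ average over a posterior sample $\bw'=(x',w')$, where $w'=Oy'$. Put
\[
\hat\bw=\E'\bw',\qquad \be=(e_1,e_2)=\bw-\hat\bw,\qquad X_n=\E[\be^\top\be]/n .
\]
Let $\mathsf C$ be the $2n\times2n$ posterior covariance of $\bw$.

\medskip\noindent\textbf{Step 1: finite-$n$ identities.}
By the matrix I-MMSE relation \cite{RPD}, applied given $O$ and the side data, $f_n(\beta,\cdot)$ is concave with gradient $X_n$. Raising $S$ by $D\succeq0$ amounts to observing an independent channel of SNR $D$. So $X_n$ decreases in the Loewner order. Using the new channel linearly gives
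\begin{equation}\label{eq:lin}
X_n(S+D)\preceq(X_n(S)^{-1}+D)^{-1},\qquad X_n(S)\preceq(J_\beta+S)^{-1}+o(1),
\end{equation}
the first whenever $X_n(S)\succ0$.

We differentiate in $O$ along $e^{\epsilon E_{jk}}O$, where $(E_{jk})_{j<k}$ is the standard antisymmetric basis. With $(p\wedge q)_{jk}=p_jq_k-p_kq_j$, we have
\[
\nabla(p\cdot w)=p\wedge w,\qquad \operatorname{div}(p\wedge w)=-(n-1)\,p\cdot w,\qquad (p\wedge q)\cdot(p'\wedge q')=\det[(p,q)^\top(p',q')].
\]

First hold $x,y,B$ and the side data fixed. The log-density of $O$ is then $p\cdot w$ plus a constant. Here $p=(\beta-S_{12})x+\tilde b$, and $\tilde b$ is the second column of $BS^{1/2}$. Integrate by parts against the vector field $e_1\wedge e_2$. When a derivative hits a posterior mean, the resulting term is linear in $\be$ with data-measurable coefficients, so it has mean zero. Therefore
\begin{equation}\label{eq:ward}
(n-1)\,\E[e_1\cdot e_2]=\E\det[\be^\top(p,w)].
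\end{equation}

Next hold $Z$ fixed instead of $B$. With $\bd=\bw'-\bw$ and $t'=x'\cdot w'$,
\[
\imath=-\log\int\exp\Big\{\beta(t'-t)-\tfrac12|\bd S^{1/2}|^2+\Tr(Z^\top\bd S^{1/2})\Big\}\,dP(x',y'\mid\mathcal D_1,\mathcal D_2).
\]
Thus $\E\imath^4=O(n^4)$. Since $\E[t-\E't']=0$, we have $\partial_\beta f_n=\frac2n\Cov(t,\imath)$. Let $t_0=nT+O(1)$ solve $(n-1)t_0=\beta(n^2-t_0^2)$. Integration by parts against $(\imath-\E\imath)\nabla t$ gives
\begin{equation}\label{eq:stein}
(n-1+2\beta t_0)\Cov(t,\imath)+\beta\,\E[(t-t_0)^2(\imath-\E\imath)]=\E[\nabla t\cdot\nabla\imath].
\end{equation}
If $\tilde z$ is the second column of $ZS^{1/2}$, then
\begin{equation}\label{eq:grad}
\nabla t\cdot\nabla\imath=\E'\Big[\beta\det(\bw^\top\bw)-\beta\det(\bw^\top\bw')+S_{12}\det(\bw^\top\bd)-\det\big(\bw^\top(\tilde z,w'-w)\big)\Big].
\end{equation}
By \eqref{eq:vmf}, \eqref{eq:stein} and \eqref{eq:grad}, $\partial_\beta f_n$ is locally bounded uniformly in $n$. We pass to a subsequence along which $f_n\to f$ locally uniformly. It suffices to identify $f$.

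\medskip\noindent\textbf{Step 2: concentration.}
Fix $\beta$ and a point $S\succ0$ where $f(\beta,\cdot)$ is differentiable, with gradient $X$. By concavity $X_n\to X$. We claim that
\begin{equation}\label{eq:conc}
\E\|\mathsf C\|=o(n),\qquad \be^\top\be/n\to X\ \text{in probability}.
\end{equation}
An extra channel of SNR $\epsilon I$ lowers the error along the top eigenvector of $\mathsf C$ to at most $1/\epsilon$. In conditional mean it raises the error in no direction. Hence
\[
\E\|\mathsf C\|\le1/\epsilon+n\Tr\big(X_n(S)-X_n(S+\epsilon I)\big).
\]
By concavity and differentiability, the trace vanishes as $n\to\infty$ and then $\epsilon\to0$.

For the second claim fix $k\in\R^2$, and add the observation $B'=\sqrt\epsilon\,\bw k+z$. This increases the information density by some $\imath'$. By (H2),
\[
\tfrac2n\imath'\to f(\beta,S+\epsilon kk^\top)-f(\beta,S)\quad\text{in probability}.
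\]
The ratio of the $\mathcal N(\sqrt\epsilon\,\hat\bw k,I)$ density to the true predictive density, evaluated at $B'$, has mean at most one. By Markov's inequality,
\[
\imath'\le\tfrac\epsilon2|\be k|^2+\sqrt\epsilon\,z\cdot\be k+O_P(1).
\]
Letting $\epsilon\to0$ shows that $|\be k|^2/n\ge k^\top Xk-o_P(1)$. The left side is bounded and its mean tends to $k^\top Xk$. This proves \eqref{eq:conc}.

\medskip\noindent\textbf{Step 3: the limiting equations.}
Suppose a vector $d$ is independent of $\be$ given the data, with $\E|d|^4=O(n^2)$. Then $\E(e_i\cdot d)^2\le\E[\|\mathsf C\|\,|d|^2]=o(n^2)$. The same holds for $\bw'-\hat\bw$ in place of $\be$. Also $\tilde z$ is independent of $\bw$. So, in probability and with bounded moments,
\[
\frac{\be^\top\bw}n\to X,\quad \frac{\be^\top\tilde b}n\to0,\quad \frac{\bw^\top\bw}n\to J_\beta^{-1},\quad \frac{\bw^\top\bd}n\to-X,\quad \frac{\bw^\top\tilde z}n\to0 .
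\]
With $K=J_\beta+S$, equation \eqref{eq:ward} becomes
\begin{equation}\label{eq:W}
X_{12}=-K_{12}\det X .
\end{equation}
The mean of \eqref{eq:grad}, divided by $n^2$, tends to
\[
\beta(\Tr X-2TX_{12})+K_{12}\det X=\beta\Tr X-(1+2\beta T)X_{12}.
\]
The second term of \eqref{eq:stein} is $o(n^2)$, by \eqref{eq:vmf} and (H2). Since $d\alpha/d\beta=2\beta/(1+2\beta T)$, we get $\partial_\beta f_n\to\Tr(X\,dJ_\beta/d\beta)$.

By Fubini's theorem and bounded convergence, $\partial_\beta f=\Tr(\nabla_Sf\,dJ_\beta/d\beta)$ almost everywhere. So the locally Lipschitz function $f(\beta,K-J_\beta)$ is locally constant in $\beta$. For $K\succ0$, the condition $K\succ J_\beta$ means $J_\beta^{-1}\succ K^{-1}$, which defines an interval of values of $T$. Consequently
\[
f(\beta,S)=g(J_\beta+S),\qquad\text{with $g$ defined on }\cK=\{K\succ0:(K^{-1})_{11}<1,\ (K^{-1})_{22}<1\}.
\]
The function $g$ is locally concave. Taking $\beta=0$ and using independence,
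\begin{equation}\label{eq:init}
g(\diag(1+s_1,1+s_2))=\cI_x(s_1)+\cI_y(s_2).
\end{equation}

Two points $K\preceq K'$ of $\cK$ can be represented with the same $\beta$. So $\nabla g$ is decreasing in the Loewner order. For any $K\in\cK$, let $X(K)$ be the limit of $\nabla g(K')$ as $K'\to K$ through points of differentiability $K'\succ K$. This limit exists by monotonicity. It is a supergradient and satisfies \eqref{eq:W}. It is Borel in $K$, because it gives the one-sided derivatives of $g$ in positive definite directions.

Comparison with a large diagonal matrix, using \eqref{eq:init} and (H1), shows that $X_{11},X_{22}>0$. Then \eqref{eq:W} forces $\det X>0$ and $(X^{-1})_{12}=K_{12}$. Together with \eqref{eq:lin}, this gives
\begin{equation}\label{eq:Gamma}
X(K)^{-1}=K+\diag(\Gamma_1(K),\Gamma_2(K)),\qquad \Gamma_i\ge0\ \text{nondecreasing in $K$}.
\end{equation}

\medskip\noindent\textbf{Step 4: a transport equation.}
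Fix $K^*\in\cK$ with $K^*_{12}<0$, and fix $\gamma\ge0$. Put
\[
\sigma_*=\frac1{K^*_{11}+\gamma},\qquad \tau_*=(K^*_{12}\sigma_*)^2,\qquad r=K^*_{22}-1-(K^*_{12})^2\sigma_*>0 .
\]
Then $K^*=K(\sigma_*,\tau_*)$, where
\[
K(\sigma,\tau)=\diag(-\gamma,1+r)+\sigma^{-1}\zeta\zeta^\top,\qquad \zeta=(1,-\sqrt\tau)^\top .
\]
By Schur complements, $K(\sigma,\tau)\in\cK$ if and only if $\sigma+\tau/(1+r)<1/(1+\gamma)$ and $\gamma(\sigma+\tau/r)<1$. For small $\epsilon_0>0$, both inequalities hold on the trapezoid
\[
\Omega=\Big\{0\le\tau\le\tau_*,\ \ \sigma_*\le\sigma\le\sigma_*+\epsilon_0+\frac{\tau_*-\tau}{1+r}\Big\}.
\]
Let $F(\sigma,\tau)=g(K(\sigma,\tau))+\log\sigma$. Wherever $F$ is differentiable, its derivatives can be computed from the supergradient $X$. With $p=X\zeta$,
\[
\sigma\,\partial_\sigma F=1-\zeta\cdot p/\sigma,\qquad \partial_\tau F=-p_2/(\sigma\sqrt\tau).
\]
By \eqref{eq:Gamma}, the equation $X^{-1}p=\zeta$ reads
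\begin{equation}\label{eq:key}
\diag(\Gamma_1-\gamma,\ 1+r+\Gamma_2)\,p=\sigma(\partial_\sigma F)\,\zeta .
\end{equation}
Its second component says that, almost everywhere in $\Omega$,
\[
\partial_\tau F=c\,\partial_\sigma F,\qquad c=\frac1{1+r+\Gamma_2}\in\Big(0,\frac1{1+r}\Big].
\]
In particular $F$ is Lipschitz on $\Omega$. Since $K(\sigma,\tau)$ decreases in $\sigma$, the speed $c$ is nondecreasing in $\sigma$.

Extend $c$ to the plane, with values in $[0,1/(1+r)]$ and still nondecreasing in $\sigma$. Let $c^\epsilon$ be a mollification. Solve $d\sigma/d\tau=-c^\epsilon$ backward in $\tau$, starting from $(\sigma,\tau_*)$ with $\sigma\in(\sigma_*,\sigma_*+\epsilon_0)$. Call the endpoint $(\Xi^\epsilon(\sigma),0)$. The paths stay in $\Omega$. The backward flow has Jacobian at least one, because $\partial_\sigma c^\epsilon\ge0$. Along almost every path, $dF/d\tau=(c-c^\epsilon)\partial_\sigma F$. Therefore
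\[
\int\big|F(\sigma,\tau_*)-F(\Xi^\epsilon(\sigma),0)\big|\,d\sigma\le\|\partial_\sigma F\|_\infty\|c-c^\epsilon\|_{L^1(\Omega)}\to0 .
\]
By Helly's theorem there is a map $\Xi$ such that $\Xi(\sigma)-\sigma$ is nonnegative and nondecreasing, and
\begin{equation}\label{eq:char}
F(\sigma,\tau_*)=F(\Xi(\sigma),0)\quad\text{for almost every }\sigma .
\end{equation}

\medskip\noindent\textbf{Step 5: the two bounds.}
Put $\sigma_0=\Xi(\sigma_*+)$ and $s_0=1/\sigma_0-1-\gamma\in(0,K^*_{11}-1]$. By \eqref{eq:char}, continuity and \eqref{eq:init},
\begin{equation}\label{eq:sumrule}
g(K^*)=\cI_x(s_0)-\log(1+\gamma+s_0)+\log(K^*_{11}+\gamma)+\cI_y(r).
\end{equation}
So for every $\gamma\ge0$,
\begin{equation}\label{eq:upper}
g(K^*)\le\max_{0\le s\le K^*_{11}-1}\big[\cI_x(s)-\log(1+\gamma+s)\big]+\log(K^*_{11}+\gamma)+\cI_y(r).
\end{equation}

Now suppose that $g$ is differentiable at $K^*$, and choose $\gamma=\Gamma_1(K^*)$. The first component of \eqref{eq:key} gives $\partial_\sigma F(\sigma_*,\tau_*)=0$. Since $\Xi(\sigma)-\sigma_0\ge\sigma-\sigma_*$, equation \eqref{eq:char} then forces $\partial_\sigma F(\sigma_0,0)=0$. This means $1/\cI_x'(s_0)-s_0=1+\gamma$. By (H1), $s_0$ is a global maximizer of $\cI_x(s)-\log(1+\gamma+s)$. So \eqref{eq:sumrule} shows that \eqref{eq:upper} is an equality for this $\gamma$.

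Hence $g(K^*)$ is the infimum over $\gamma$ of the right side of \eqref{eq:upper}, for almost every $K^*$. That right side is continuous in $K^*$, uniformly in $\gamma$. Let $K^*\to J_\beta$ with $K^*\succ J_\beta$. Since $\beta^2=\alpha(\alpha-1)$, we have $r\to\gamma^\alpha$, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:MI}}

We use two continuity estimates in the spirit of \cite{PW}. Both also hold conditionally on side information.

\begin{lemma}\label{lem:stab}
(a) Let $W$ have a positive $C^1$ density $p$ with bounded gradient. Let $(X_0,X_1)$ be square-integrable and independent of $W$. For any pair of dual norms $\|\cdot\|_\circ$ and $\|\cdot\|_*$,
\[
|I(X_0;X_0+W)-I(X_1;X_1+W)|^2\le\E\|\nabla\log p(W)\|_\circ^2\ \E\|X_1-X_0\|_*^2 .
\]
(b) Let coupled random elements $D,D'$ have densities $\cZ,\cZ'$ with respect to a common measure. Suppose that $\log\cZ$ and $\log\cZ'$ each change by at most $\Delta$ between $D$ and $D'$. Then $\E|\log\cZ(D)-\log\cZ'(D')|\le\E\Delta+2$.
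\end{lemma}

\begin{proof}
(a) Interpolate linearly, with $X_s=X_0+s\dot X$. Let $(X',W')$ be a posterior sample given $X_s+W$. The derivative of $I(X_s;X_s+W)$ is $-\E[\nabla\log p(W')\cdot(\dot X-\dot X')]$. The pair $(X',W')$ has the law of $(X,W)$, so the $\dot X'$ term vanishes. Apply Cauchy--Schwarz to the other term.

(b) We have $\log\cZ'(D')-\log\cZ(D)\le\Delta+\log^+(\cZ'/\cZ)(D)$, and the last term has mean at most one. The reverse bound is symmetric.
\end{proof}

\noindent\textbf{Step 1: passing to singular vectors.}
Rescale $u$ and $v$ to lie in $\Sp_M$ and $\Sp_N$. The spike changes by $o(1)$ in nuclear norm, in $L^2$. The score $-NV'(WW^\top)W$ has operator norm $O(N)$ in $L^2$. By Lemma~\ref{lem:stab}(a), the mutual information changes by $o(N)$. The same lemma shows that the rescaled signals have the limiting information functions $\cI_1,\cI_2$. From now on $u,v$ denote the rescaled signals.

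For a probability density $q$ on $\Sp_M\times\Sp_N$, define the \emph{$q$-model} as follows. Draw $(\xi,\eta)\sim q$ independently of the signals. Observe Haar matrices $O_1,O_2$ conditioned on $O_1\xi=u$ and $O_2\eta=v$. Their density given the signals is $q(O_1^\top u,O_2^\top v)$. Let $\cZ_q$ be their density given $(a,b)$, and put
\[
\cF(q)=\E\log\cZ_q,\qquad \cF_0(q)=\int q\log q .
\]
Thus $\cF_0$ is the special case of $\cF$ in which the side information reveals the signals.

Under the singular value decomposition, Lebesgue measure is the product of a measure on $\Sigma$ and two Haar measures. So $\Sigma$ is independent of the signals. Given $\Sigma$, we are in the $q_\Sigma$-model with $q_\Sigma\propto p_W(\Sigma-\theta\xi\eta^\top/\sqrt{MN})$. Hence
\begin{equation}\label{eq:IF}
I(u,v;Y\mid a,b)=\E[\cF_0(q_\Sigma)-\cF(q_\Sigma)].
\end{equation}
Call $q$ \emph{$L$-regular} if $\log q$ is $LN$-Lipschitz for the distance $|\xi-\xi'|/\sqrt M+|\eta-\eta'|/\sqrt N$. Then $0\le\cF\le\cF_0\le4LN$. The density $q_\Sigma$ is $L$-regular with $L=C(1+\|\Sigma\|)^{2k+1}$. By uniform integrability, interlacing and Lemma~\ref{lem:spec}(a), it is enough to treat deterministic sequences $\Sigma$ with three properties: $\|\Sigma\|$ is bounded, the spectral distribution of $\Sigma\Sigma^\top$ tends to $\mu$, and $\nu_N$ converges as in Lemma~\ref{lem:spec}(a) in $q_\Sigma$-probability.

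\medskip\noindent\textbf{Step 2: rounding the spectrum.}
Let $\Pi$ partition a bounded range containing the $\lambda_i$ into intervals $\Pi_0\ni0,\Pi_1,\Pi_2,\dots$. Choose the positive endpoints to avoid the atoms of $\mu,\nu_{11},\nu_{22}$. Round each $\lambda_i$ down to the left endpoint of its interval, to obtain $\Sigma^\circ$. The \emph{block group} acts on $(\xi,\eta)$ as follows. For $j\ge1$, it applies one orthogonal matrix to the coordinates of both vectors with $\lambda_i\in\Pi_j$. On $\Pi_0$, it acts on the two vectors separately. This group preserves $\Sigma^\circ$.

With $A_s=\Sigma-s\theta\xi\eta^\top/\sqrt{MN}$,
\[
\log q_\Sigma=\text{const}+\frac{N\theta}{\sqrt{MN}}\int_0^1\xi^\top V'(A_sA_s^\top)A_s\,\eta\;ds .
\]
By polynomial approximation of $V'$, the map $A\mapsto V'(AA^\top)A$ is uniformly continuous in operator norm on bounded sets, uniformly in the dimension. With $\Sigma^\circ$ in place of $\Sigma$, the integral is invariant under the block group. So the group changes $\log q_\Sigma$ by at most $\epsilon_\Pi N$, where $\epsilon_\Pi\to0$ with the mesh.

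Let $\tilde q$ be the average of $q_\Sigma$ over the block group. It is $L$-regular, and $|\log\cZ_{\tilde q}-\log\cZ_{q_\Sigma}|\le\epsilon_\Pi N$. By invariance, $\log\cZ_{\tilde q}$ has the same mean in the two models. Thus
\begin{equation}\label{eq:round}
|\cF(\tilde q)-\cF(q_\Sigma)|\le\epsilon_\Pi N .
\end{equation}

Under $\tilde q$, the blocks are independently and uniformly rotated, and their normalized Gram matrices converge. (For $\Pi_0$ only the two norms matter.) Blocks of dimension $o(N)$ carry $o(N)$ information through a Gaussian channel, by the capacity bound. The other blocks can be coupled to i.i.d.\ Gaussian rows within distance $o(\sqrt N)$ in $L^2$. Lemma~\ref{lem:stab}(a) gives
\[
\tfrac2NI\big(\xi,\eta;\sqrt{\rho_1}\,\xi+z,\sqrt{\rho_2}\,\eta+z'\big)\to\cG_\Pi(\rho).
\]
Here, with $\Phi_j=D_\delta^{-1}\nu(\Pi_j)D_\delta^{-1}/\mu(\Pi_j)$ and with terms of zero weight omitted,
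\begin{align*}
\cG_\Pi(\rho)={}&\delta\sum_{j\ge1}\mu(\Pi_j)\log\det(I+\rho\Phi_j)\\
&+\delta\mu(\Pi_0)\log\Big(1+\rho_1\frac{\nu_{11}(\Pi_0)}{\mu(\Pi_0)}\Big)+\tilde\mu(\Pi_0)\log\Big(1+\rho_2\frac{\nu_{22}(\Pi_0)}{\tilde\mu(\Pi_0)}\Big).
\end{align*}
Take nested partitions with mesh tending to zero. The step functions $\Phi_j$ converge to $\Phi$ $\mu$-almost everywhere and are bounded in $L^1(\mu)$, so the logarithms are uniformly integrable. Also $\mu(\Pi_0)\to0$, and the $\cG_\Pi$ are uniformly Lipschitz. Hence $\cG_\Pi\to\cG$ locally uniformly.

\medskip\noindent\textbf{Step 3: softening the constraints.}
Fix $\beta>0$, with $\alpha$ and $T$ as in Appendix~\ref{app:link}. Let $\tilde q^{\,\alpha}$ be the law of $(\xi',\eta')$, where $(\xi,\eta)\sim\tilde q$ and $(\xi',\eta')$ has conditional density proportional to $e^{\beta\xi\cdot\xi'+\beta\eta\cdot\eta'}$.

Two points $x,x'\in\Sp_n$ are related by a planar rotation $R$ with $\|R-I\|=|x-x'|/\sqrt n$. The kernel commutes with rotations, so $\tilde q^{\,\alpha}$ is again $L$-regular. Planar rotations also couple the $\tilde q$-model and the $\tilde q^{\,\alpha}$-model, with $\|O_1-O_1'\|=|\xi-\xi'|/\sqrt M$, and likewise for $O_2$. Since $1-T\le1/\alpha$, Lemma~\ref{lem:stab}(b) gives
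\begin{equation}\label{eq:soft}
\limsup_N\tfrac1N|\cF(\tilde q^{\,\alpha})-\cF(\tilde q)|\le CL/\sqrt\alpha .
\end{equation}
In the $\tilde q^{\,\alpha}$-model, $O_1$ and $O_2$ are $\beta$-links for the pairs $(u,\xi)$ and $(v,\eta)$, with $(\xi,\eta)\sim\tilde q$. So \eqref{eq:vmf} gives
\begin{equation}\label{eq:FI}
-\tfrac2N\cF(\tilde q^{\,\alpha})=\tfrac2NI(u,v,\xi,\eta;O_1,O_2\mid a,b)-(1+\delta)\log\alpha+o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: concentration of information densities.}
Consider data made of some of the following: links for $(u,\xi)$ and $(v,\eta)$ with fixed parameters, their Gaussian observations $B$, and a Gaussian observation of $\xi$. Let $\imath$ be the information density of $(u,v,\xi,\eta)$ and these data, given $(a,b)$. We show that $\E|\imath-\E\imath|=o(N)$.

First, $\imath$ is stable. Suppose the four vectors are replaced by others on the same spheres, at distance at most $\epsilon\sqrt N$ in $L^2$. Couple the links by planar rotations on both sides, and keep the Gaussian noises. The log-likelihood then changes by $O(\epsilon N)$ in $L^1$, uniformly over candidate signals. By Lemma~\ref{lem:stab}(b), $\imath$ changes by $O(\epsilon N)+O(1)$ in $L^1$.

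We may therefore make the following replacements, at arbitrarily small cost.
\begin{itemize}
\item The Gram matrices of the blocks concentrate. So we take $(\xi,\eta)$ uniform on one orbit of the block group.
\item Approximate the random law of $\mathsf U$ given $\mathsf A$, in mean square Wasserstein distance, by one with finitely many values $P_j$. Using $a$, split the coordinates into classes of deterministic sizes that agree with this quantization outside $o(M)$ coordinates. In class $j$, let $u$ be a uniform permutation of a fixed list whose empirical law tends to $P_j$ in Wasserstein distance. Choose a list with a repeated entry, and rescale so that $|u|^2=M$. Sorting provides the coupling. Treat $v$ in the same way.
\end{itemize}

The model is equivariant under coordinate permutations and under the block group. So the conditional law of $\imath$ given the four vectors and $(a,b)$ is now the same for all their values. Fix these values. A link between $x$ and $y$ can be written $R_1O_tR_2$, where $R_1,R_2$ are Haar on the special orthogonal stabilizers of $x,y$. The matrix $O_t$ depends only on the determinant of the link and, continuously, on $t=x^\top Oy$. The determinant does not affect the law of $\imath$, because transposing the repeated entries reverses it. The ratio $t/n$ concentrates by \eqref{eq:vmf}.

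When the Gaussian noises have norm $O(\sqrt N)$, $\imath$ is $O(N)$-Lipschitz in the links and $O(\sqrt N)$-Lipschitz in the noises. A $1$-Lipschitz function has fluctuations $O(n^{-1/2})$ on $SO(n)$ and $O(1)$ in Gaussian space \cite[Sections 2.3 and 4.4]{AGZ}. Hence $\imath$ is within $o_P(N)$ of a constant. Since $\E\imath^2=O(N^2)$, the claim follows.

\medskip\noindent\textbf{Step 5: two applications of Proposition~\ref{prop:link}.}
Let $\kappa_i^\alpha$ be $\kappa_i$ with the supremum restricted to $r\le\alpha-1$. Put
\[
\cG^\alpha_\Pi(\rho)=\cG_\Pi(\rho_1^\alpha,\rho_2^\alpha)+\delta\log(1+\rho_1/\alpha)+\log(1+\rho_2/\alpha).
\]
We claim that, for all priors and all side information,
\begin{equation}\label{eq:two}
-\tfrac2N\cF(\tilde q^{\,\alpha})\to\inf_{\rho\ge0}\big\{\cG^\alpha_\Pi(\rho)+\delta\kappa_1^\alpha(\rho_1)+\kappa_2^\alpha(\rho_2)\big\}.
\end{equation}
Add a small independent Gaussian vector to each of $u,v,\xi,\eta$, and renormalize. The left side changes little, by \eqref{eq:FI} and the stability in Step 4. So does the right side, since $\cI_i$ and $\cG_\Pi$ are evaluated only at arguments in $[0,\alpha-1]$. We may thus assume that $\mmse_i>0$, and that the partial derivatives of $\cG_\Pi$ are bounded below by positive constants on compact sets. This gives (H1) in both applications below. In each, the relevant information density is a difference of two of those in Step 4, which gives (H2).

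Take first $x=v$, $y=\eta$, $\mathcal D_1=b$ and $\mathcal D_2=\sqrt s\,\xi+z$. Then $\cI_y=\cG_\Pi(s,\cdot)-\cG_\Pi(s,0)$. By the chain rule,
\[
A(s):=\lim_N\tfrac2NI(v,\xi,\eta;O_2,\sqrt s\,\xi+z\mid b)=\inf_{\rho_2\ge0}\big\{\kappa_2^\alpha(\rho_2)+\log(\alpha+\rho_2)+\cG_\Pi(s,\rho_2^\alpha)\big\}.
\]
Take next $x=u$, $y=\xi$, $\mathcal D_1=a$ and $\mathcal D_2=(O_2,b)$. Then $\delta\,\cI_y=A-A(0)$. The chain rule and \eqref{eq:FI} give \eqref{eq:two}.

\medskip\noindent\textbf{Step 6: removing the approximations.}
Combine \eqref{eq:round}, \eqref{eq:soft} and \eqref{eq:two}, and let the mesh tend to zero. Every limit point of $-\frac2N\cF(q_\Sigma)$ is within $C/\sqrt\alpha$ of
\begin{equation}\label{eq:Lam}
\inf_{\rho\ge0}\big\{\cG^\alpha(\rho)+\delta\kappa_1^\alpha(\rho_1)+\kappa_2^\alpha(\rho_2)\big\}.
\end{equation}
Multiplying out the determinants shows that $\cG^\alpha$ is $\cG$ with $\Phi$ replaced by $\Phi^\alpha=(1-1/\alpha)\Phi+I/\alpha$, and similarly for $\phi_0$. Define $\ell^\alpha$ accordingly.

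Apply this first to $\cF_0$, for which $\cI_i=0$ and $\kappa_i^\alpha=-\log(1+\rho_i)$. The objective in \eqref{eq:Lam} is then nonincreasing, by the bound $\sg_i\le1/(1+\rho_i)$ for $\Phi^\alpha$. Its infimum is its limit $\ell^\alpha$ at infinity. Since $\cF_0\le4LN$, the numbers $\ell^\alpha$ are bounded below. As $\Phi\in L^1(\mu)$, Fatou's lemma shows that $\ell$ is finite and that the logarithms of the eigenvalues of $\Phi$ are integrable.

Let $c_\alpha(\lambda)$ be the least number with $e^{-c_\alpha}\Phi\preceq\Phi^\alpha\preceq e^{c_\alpha}\Phi$. By dominated convergence $\langle c_\alpha\rangle_\mu\to0$. Hence $\ell^\alpha\to\ell$, and $\cG^\alpha\to\cG$ uniformly on $[0,\infty)^2$. In particular $-\frac2N\cF_0(q_\Sigma)\to\ell$.

For $\cF$, we may now replace $\cG^\alpha$ by $\cG$ in \eqref{eq:Lam}. Write the objective as
\[
\Big[\cG(\rho)-\sum_id_i\log(1+\rho_i)\Big]+\sum_id_i\max_{0\le r\le\alpha-1}\Big[\cI_i(r)-\log\Big(1+\frac r{1+\rho_i}\Big)\Big].
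\]
It extends continuously to the compact set $[0,\infty]^2$, and it increases with $\alpha$. So its minimum converges to the minimum of the pointwise limit. In that limit the $i$th supremum is nondecreasing and lower semicontinuous in $\rho_i$. Points at infinity therefore do not lower the infimum. Thus $-\frac2N\cF(q_\Sigma)\to\inf E+\ell$, and \eqref{eq:IF} proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:Bayes}}

\noindent\textbf{The largest minimizer.}
Since $\sS_i$ is nondecreasing, the supremum in $\kappa_i(\sS_i(r))$ is attained at $r$. Fix $\rho$ and put $r_i=\sR_i(\rho)$. Since $\sR_i$ is nondecreasing, the function $\cG(\rho')-d_i\log(1+r_i+\rho_i')$, with only the $i$th coordinate varying, is maximal at $\rho'=\rho$. So replacing $\rho_i$ by $\sS_i(r_i)$ changes $E$ by at most
\[
d_i\big[\cI_i(r_i)-\log(1+\rho_i+r_i)-\kappa_i(\rho_i)\big]\le0 .
\]
The change is strictly negative if $\sS_i(r_i)<\rho_i$, because then $\cI_i(r)-\log(1+\rho_i+r)$ has positive derivative at $r_i$.

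The map $\sS\circ\sR$ is bounded and $E$ is continuous. So the minimizers form a nonempty compact set, and each satisfies $\rho\le\sS(\sR(\rho))$. Since $\partial_1\partial_2\cG\le0$, the coordinatewise maximum of two minimizers is a minimizer. Hence there is a largest one, $\bar\rho$. Replacing $\bar\rho_i$ by $\sS_i(\sR_i(\bar\rho))$ gives another minimizer. It follows that $\bar\rho$ is a fixed point, and $\bar m_i=\sg_i(\bar\rho)$.

\medskip\noindent\textbf{Part (a).}
Let $\cJ_N(h)$ be $2/N$ times the mutual information between $(u,v)$ and $Y$ together with the extra channels, given $(a,b)$. It is concave, with partial derivatives $\frac MN\MMSE_{1,N}$ and $\MMSE_{2,N}$. Apply Theorem~\ref{thm:MI} with the channels added to the side information. By the chain rule, $\cJ_N(h)$ converges to
\[
\cJ(h)=\inf_{\rho'\ge0}\Big\{\cG(\rho')-\ell+\sum_id_i\sup_{r\ge0}\big[\cI_i(r+h_i)-\log(1+\rho_i'+r)\big]\Big\}.
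\]
We claim that
\begin{equation}\label{eq:Jh}
\cJ(h)=\min_{\rho\ge0}\{E(\rho)+\cG(\rho+h)-\cG(\rho)\}.
\end{equation}
Taking $\rho'=\rho+h$ gives the upper bound. For the lower bound, let $\rho'$ be the largest minimizer for the enlarged side information, and put $r=\sR(\rho')$. Its fixed point equation reads $\rho'=\sS(r+h)+h$. Put $\rho(h)=\sS(r+h)\ge0$. The $i$th supremum is attained at $r_i$ and equals $\kappa_i(\rho_i(h))$. This proves \eqref{eq:Jh}, with a minimizer $\rho(h)$ that stays bounded as $h\to0$.

Let $h'$ be obtained from $h\ge0$ by increasing $h_i$ by $\epsilon$. By concavity and \eqref{eq:Jh},
\[
\liminf_N\MMSE_{i,N}(h)\ge\frac{\cJ(h')-\cJ(h)}{d_i\epsilon}\ge\sg_i(\rho(h')+h').
\]
As $h'\to0$, every limit point of $\rho(h')$ minimizes $E$, so it is at most $\bar\rho$. The lower limit of the right side is therefore at least $\bar m_i$. This gives both lower bounds in (a). For $h_1>0$, monotonicity, concavity and \eqref{eq:Jh} give
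\[
\limsup_N\MMSE_{1,N}(h)\le\frac{\cJ(h_1,0)-\cJ(0)}{\delta h_1}\le\frac{\cG(\bar\rho_1+h_1,\bar\rho_2)-\cG(\bar\rho)}{\delta h_1}\le\bar m_1 .
\]
The bound for $v$ is the same.

\medskip\noindent\textbf{Part (b).}
The limiting errors of OAMP are $\mmse_i(\sR_i(\underline\rho))$. Each $\mmse_i$ is strictly decreasing, and a fixed point $\rho$ is determined by $\sR(\rho)$. So these errors equal $\bar m$ exactly when $\underline\rho=\bar\rho$. Projecting the estimates onto balls of radii $2\sqrt M$ and $2\sqrt N$ makes the errors uniformly integrable without increasing their limits. Thus $\limsup_N\MMSE_{i,N}(0)\le\mmse_i(r_{i,t})$ for every $t$, and (a) completes the proof.\qed

\section{Proof of Theorem~\ref{thm:iter}}

Condition on $(u,a,v,b,\Sigma,\xi,\eta)$. By invariance, $O_1$ and $O_2$ are independent Haar matrices subject to $O_1\xi=u$ and $O_2\eta=v$. An iteration consists of \emph{forward queries} $O_1^\top f$ and $O_2^\top g$, then multiplications by functions of $\Sigma$, and then \emph{backward queries} that apply $O_1$ and $O_2$. Errors of size $o_P(\sqrt N)$ stay of that size under all these operations, and we ignore them. We describe the $u$ side; the $v$ side is the same.

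By induction on the queries, we maintain two objects.
\begin{itemize}
\item Observations $x_j=\sqrt{s_j}\,u+z_j$ and $y_j=\sqrt{s_j'}\,\xi+z_j'$ with independent standard Gaussian noises. Put $r_1=\sum s_j$ and $\rho_1=\sum s'_j$. A vector is \emph{signal-known} if it is an entrywise Lipschitz function of $a$ and the $x_j$. It is \emph{spectral-known} if it is a sum of terms $F(\Sigma\Sigma^\top)y_j$ and $F(\Sigma\Sigma^\top)\Sigma y_j'$, where the $y'_j$ are the corresponding observations of $\eta$.
\item A list of pairs $(f,O_1^\top f)$ with nonsingular limiting Gram matrix, in which $f$ is signal-known and $O_1^\top f$ is spectral-known. Given the past, $O_1$ is Haar subject to these pairs and to the pair $(u,\xi)$.
\end{itemize}

Normalized inner products among $u$ and signal-known vectors converge, by the law of large numbers. Those among $\xi$ and spectral-known vectors converge by Lemma~\ref{lem:spec}(a). A signal-known estimate of $u$ has limiting error at least $\mmse_1(r_1)$.

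A spectral-known estimate of $\xi$ has limiting error at least $\sg_1(\rho)$. To see this, write the error as an integral over $\lambda$ and discard the nonnegative contribution of the singular part of $\nu$. What remains is the $\mu$-average of the error of a linear estimate of the first coordinate of an $\mathcal N(0,\Phi(\lambda))$ vector, observed at SNRs $\rho$. On the $v$ side, the kernel of $\Sigma$ supplies the term with $\phi_0$.

Let $e$ be the limit of $M^{-1}$ times the squared distance from $u$ to the span of the first entries of the list. By orthogonality, it is also the corresponding quantity for $\xi$ and the second entries. So
\begin{equation}\label{eq:ebound}
e\ge\mmse_1(r_1)>0,\qquad e\ge\sg_1(\rho)>0 .
\end{equation}
We claim the conservation law
\begin{equation}\label{eq:cons}
1/e=1+r_1+\rho_1 .
\end{equation}
It holds initially, when $e=1$ and $r_1=\rho_1=0$.

Consider a forward query of a signal-known vector $f$. Subtract its projection on the list, using the limiting coefficients. If the remainder is negligible, the answer is already spectral-known. Otherwise normalize so that $|f|^2/M\to1$ and $f\cdot u/M\to c\ge0$. Adding $f$ to the list changes $e$ to $e'=e-c^2$, and $e'\ge\mmse_1(r_1)>0$.

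Let $p$ be the projection of $u$ on the old list. Then $f=\frac ce(u-p)+f^\perp$, where $f^\perp$ is asymptotically orthogonal to $u$ and to the list, and $|f^\perp|^2/M\to1-c^2/e$. Given the past, $O_1^\top$ sends the part of $f$ orthogonal to the constraints to a uniformly oriented vector in a subspace of bounded codimension. So for a fresh standard Gaussian vector $z'$,
\[
O_1^\top f=\frac ce\,(\xi-O_1^\top p)+\sqrt{1-c^2/e}\;z'+o_P(\sqrt N).
\]
The vector $O_1^\top p$ is spectral-known. The answer therefore becomes spectral-known once we add a single observation $y_j$, of SNR
\[
\frac{c^2/e^2}{1-c^2/e}=\frac1{e'}-\frac1e .
\]
This preserves \eqref{eq:cons}. A backward query is handled in the same way with the two sides exchanged. It increases $r_1$ by $1/e'-1/e$ and leaves $\rho$ unchanged.

By \eqref{eq:ebound} and \eqref{eq:cons}, we always have $\rho\le\sS(r)$ and $r\le\sR(\rho)$. Suppose that $r\le r_{t-1}$ before iteration $t$. The forward queries do not change $r$, so afterwards $\rho\le\sS(r_{t-1})=\rho_t$. The backward queries do not change $\rho$, so afterwards $r\le\sR(\rho_t)=r_t$. The estimates $\hat u_t$ and $\hat v_t$ are signal-known. Their errors therefore converge, to limits at least $\mmse_i(r_{i,t})$.\qed

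\end{document}
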